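# The standard relations among cyclotomic multiple zeta values are incomplete at every level N ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao conjectured that the regularized double shuffle, distribution and weight-one relations generate all relations among multiple polylogarithm values at N-th roots of unity when N = 1, 2, 3 or N is a power of a prime p ≥ 5. We disprove this for every such N ≥ 2. At every level N ≥ 2, the number of missing relations grows exponentially with the weight. This remains true if one may use the standard relations of any higher level, together with all true relations of lower weight. The proof rescales the shifts of multiple Hurwitz zeta values to construct formal solutions of the standard relations that violate the mixed pentagon equation. It uses no computer calculation and no transcendence hypothesis.

## 1. Introduction

The cyclotomic multiple zeta values of level N and weight $k_1+\dots+k_r$ are
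$$\mathrm{Li}_{k_1,\dots,k_r}(g_1,\dots,g_r)=\sum_{n_1>\dots>n_r>0}\frac{g_1^{n_1}\cdots g_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}},\qquad g_i\in\mu_N,\quad (k_1,g_1)\ne(1,1).$$
A $\mathbb Q$-linear relation among them is *standard* if it follows from the regularized double shuffle relations, the regularized distribution relations and the relations of weight one, allowing multiplication by other values [R, Z2].

On the basis of computations, Zhao [Z2] proposed the following dichotomy.

* **(A)** If $N=1,2,3$ or $N$ is a power of a prime $p\ge5$, every relation is standard.
* **(B)** For every other $N$, non-standard relations exist in all sufficiently large weights.

**Previous results.** Zhao [Z1] found non-standard relations for $N=4$ in weights 3 and 4, using octahedral symmetry. Further low-weight examples at levels of type (B) appear in [Z2, Au]. For $N=2$, the computer calculations of Blümlein, Broadhurst and Vermaseren [BBV] show that distribution relations are needed from weight 8, and further relations from weight 11.

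These results come from calculations in finitely many weights. To my knowledge, no non-standard relation was known for $N=3$ or for a power of a prime $p\ge5$. Nor was it known, at any level, that infinitely many new relations are needed.

**New results.** Let $N\mid M$. Let $\delta(N,M,w)$ be the dimension of the space of relations of level $N$ and weight $w$, modulo those that follow from the standard relations of level $M$ and from *all* relations of level $M$ and weight less than $w$. The formal definition is in §2.1.

Let $\mathfrak F$ be the free Lie algebra with one generator $\sigma_k$ in each odd weight $k\ge3$, and put $\kappa_n=\dim[\mathfrak F,\mathfrak F]_n$. Then $\kappa_n>0$ exactly when $n=8$ or $n\ge10$. Moreover $\kappa_n\sim\alpha^n/n$, where $\alpha=1.3247\ldots$ is the real root of $x^3=x+1$.

Let $\nu(N)$ be the number of odd Dirichlet characters modulo $N$. Thus $\nu(2)=0$, and $\nu(N)=\varphi(N)/2$ for $N\ge3$.

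**Theorem.** *For every $N\ge2$, every multiple $M$ of $N$, and every $w\ge10$,*
$$\delta(N,M,w)\ \ge\ \nu(N)\,\kappa_{w-2}+\kappa_{w-3}.$$

**Corollary.**

1. *For $N\ge3$ there are non-standard relations in every weight $w\ge10$. For $N=2$ there are such relations in weight 11 and in every weight $w\ge13$. Hence (A) is false at each of its levels $N\geq 2$, and (B) is true.*
2. *For $N\ge2$, no finite list of additional relations makes the standard relations complete.*

The case $N=1$ of (A) is the conjecture of Ihara, Kaneko and Zagier [IKZ]. It is not decided here.

**Method.** Li and Zhao [LZ] developed the double shuffle formalism for multiple Hurwitz sums with denominators $n\mu+m_i$, and showed that it is uniform in the step $\mu$. For $\mu=N$, their sums include the finite Fourier transforms of the values above. The two products survive a common rescaling of the shifts $m_i$.

We use operators on formal solutions that can be read as such a rescaling (§3.1). Placing a level-one solution on the zero shift gives a double shuffle solution with the wrong distribution law. We bracket it with a solution of weight 2 or 3 and correct the distribution law. The result satisfies every standard relation, but violates a Fourier component of Enriquez's mixed pentagon equation.

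## 2. Conventions and quoted results

### 2.1. The standard equations

At level $N$ we use the letters $e_0$ and $e_g$ for $g\in\mu_N$. The *weight* of a word is its length. Its *depth* is the number of its letters other than $e_0$. Let $L_N$ be the free complex Lie algebra on these letters. Write $(h|u)$ for the coefficient of a word $u$ in a series $h$, extended linearly in $u$.

Let $\pi$ be the linear map that fixes the empty word, kills words ending in $e_0$, and satisfies
$$\pi(e_0^{k_1-1}e_{g_1}\cdots e_0^{k_r-1}e_{g_r})=(-1)^r\,y_{k_1,g_1}y_{k_2,g_2/g_1}\cdots y_{k_r,g_r/g_{r-1}}.$$
The free algebra on the $y_{k,g}$ carries the stuffle coproduct
$$\Delta_*y_{k,g}=y_{k,g}\otimes1+1\otimes y_{k,g}+\sum_{\substack{i+j=k,\ i,j\ge1\\ ab=g}}y_{i,a}\otimes y_{j,b}.$$

For $N'\mid N$, the restriction $h|_{N'}$ is obtained by setting $e_g=0$ for $g\in\mu_N\setminus\mu_{N'}$. For $d\mid N$, let $U_d$ be the substitution $e_0\mapsto de_0$, $e_g\mapsto e_{g^d}$, from level $N$ to level $N/d$.

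In Racinet's formulation [R], with his $x_0=e_0$ and $x_g=-e_g$, the regularized double shuffle and distribution equations for a series $h$ are as follows.

* **(S1)** $h$ is group-like for the coproduct making all letters primitive, and $(h|e_0)=(h|e_1)=0$.
* **(S2)** $\exp\big(\sum_{k\ge2}\frac{(-1)^{k-1}}{k}(\pi h|y_{k,1})\,y_{1,1}^k\big)\,\pi h$ is group-like for $\Delta_*$.
* **(S3)** $U_dh=\exp\big(\sum_{g^d=1}(h|e_g)\,e_1\big)\,h|_{N/d}$ for every $d\mid N$.

They hold for the cyclotomic associator $\Phi_N$. This is the unique series satisfying (S1) for which
$$(\pi\Phi_N\,|\,y_{k_1,g_1}\cdots y_{k_r,g_r})=\mathrm{Li}_{k_1,\dots,k_r}(g_1,\dots,g_r)\qquad\text{when }(k_1,g_1)\ne(1,1).$$
Every coefficient of $\Phi_N$ is a rational combination of convergent values of the same weight.

Let $H_N$ be the $\mathbb Q$-span of words, with the shuffle product. It is the ring of polynomial functions on group-like series, and $H_N\subset H_M$ for $N\mid M$. Put
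$$R_{N,w}=\{r\in H_N\text{ of weight }w:\ (\Phi_N|r)=0\}.$$
Let $I_{M,w}\subset H_M$ be the ideal generated by the equations (S1)–(S3) of level $M$ and by all $R_{M,k}$ with $k<w$. For $w\ge2$ it contains every standard relation. We define
$$\delta(N,M,w)=\dim_{\mathbb Q}R_{N,w}/(R_{N,w}\cap I_{M,w}).$$

### 2.2. Lie algebras

For $g\in\mu_N$, let $\tau_g$ fix $e_0$ and send $e_h$ to $e_{gh}$. Call an element *invariant* if all $\tau_g$ fix it. For $\psi\in L_N$, let $d_\psi$ be the derivation with
$$d_\psi e_0=0,\qquad d_\psi e_g=[e_g,\tau_g\psi].$$
It commutes with every $\tau_g$. The Ihara bracket is
$$\{\psi,\psi'\}=d_\psi\psi'-d_{\psi'}\psi+[\psi,\psi'].$$
It adds weights and depths. Restriction and $U_d$ preserve it. Indeed, restriction to $N'$ commutes with $\tau_g$ for $g\in\mu_{N'}$, and $U_d\tau_g=\tau_{g^d}U_d$.

Let $\mathfrak d_N$ be the span of the homogeneous $\psi\in L_N$ of weight $k\ge2$ that satisfy two conditions:

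* $\pi\psi+\frac{(-1)^{k-1}}k(\pi\psi|y_{k,1})\,y_{1,1}^k$ is primitive for $\Delta_*$;
* $(\pi\psi|y_{k,g})=(-1)^{k-1}(\pi\psi|y_{k,g^{-1}})$ for all $g$.

This is the part of weight at least 2 of Racinet's $\mathfrak{dmr}_0$. We quote three facts.

**Fact 1** (Racinet [R]; another proof is in [EF]). *$\mathfrak d_N$ is closed under the Ihara bracket.*

**Fact 2** (Racinet [R, §5]). *For every $M$ there is $\sigma\in\mathfrak d_M$ of weight 3 with $(\sigma|e_0^2e_1)\ne0$ and $U_d\sigma=\sigma|_{M/d}$ for all $d\mid M$.*

This follows from Racinet's torsor theorem. Some element of $\exp\mathfrak{dmrd}_0$ carries $\Phi_M$ to the complex conjugate of $\Phi_M(-e_0,(-e_g)_g)$. The weight-3 part of its logarithm has coefficient $\pm2\zeta(3)$ at $e_0^2e_1$.

**Fact 3** (Drinfeld [Dr], Furusho [F1], Brown [Br]). *There are inclusions of graded Lie algebras $\mathfrak F\subset\mathfrak{grt}_1\subset\mathfrak d_1$. Every $\theta\in\mathfrak{grt}_1$ satisfies Drinfeld's linear pentagon equation, written out in (7) below. Moreover, $\lambda_\theta(a,b)=[a,\theta(a,b)]$ satisfies*
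$$\lambda_\theta(a,b)+\lambda_\theta(-a-b,b)=0.\tag{1}$$

Here we take complex coefficients. Put $\mathfrak k=\{\mathfrak F,\mathfrak F\}$, so that $\dim\mathfrak k_n=\kappa_n$.

Let $\mathfrak d_N^\circ$ be the space of elements of $\mathfrak d_N$ with no term of depth one. For such elements, the conditions above say only that $\pi\psi$ is primitive. Every Ihara bracket of elements of $\mathfrak d_N$ lies in $\mathfrak d_N^\circ$. In particular, $\mathfrak k\subset\mathfrak d_1^\circ$.

Call a homogeneous $\Psi\in\mathfrak d_M^\circ$ a *standard solution* if $U_d\Psi=\Psi|_{M/d}$ for all $d\mid M$.

**Lemma 1.** *A standard solution $\Psi$ of weight $w$ annihilates $I_{M,w}$.*

*Proof.* Over $\mathbb C[\varepsilon]/(\varepsilon^2)$, the series $1+\varepsilon\Psi$ satisfies (S1)–(S3). Its coefficients in weights $1,\dots,w-1$ vanish. Evaluation at this series is therefore a ring homomorphism on $H_M$ that kills all generators of $I_{M,w}$. ∎

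### 2.3. The mixed pentagon

Let $\mathfrak t_N$ be the Lie algebra with generators $t_i$ and $t_{ij}(g)=t_{ji}(g^{-1})$, for distinct $i,j\in\{1,2,3\}$ and $g\in\mu_N$. Write $c_{ij}=\sum_gt_{ij}(g)$. For $\{i,j,k\}=\{1,2,3\}$, the relations are
$$[t_i,t_{jk}(g)]=0,\qquad[t_{ij}(g),\,t_{ik}(gh)+t_{jk}(h)]=0,$$
$$[t_i+t_j+c_{ij},\,t_i]=0,\qquad[t_i+t_j+c_{ij},\,t_{ij}(g)]=0.$$
They imply that $t_{ij}(g)$ commutes with $c_{ik}+c_{jk}$. Hence $t_1+t_2+t_3+c_{12}+c_{13}+c_{23}$ is central.

Define five substitutions:

| | image of $e_0$ | image of $e_g$ |
|---|---|---|
| $j_0$ | $t_{12}(1)$ | $t_{23}(1)$ if $g=1$, otherwise $0$ |
| $j_1$ | $t_1$ | $t_{12}(g)+t_{13}(g)$ |
| $j_2$ | $t_2+c_{12}$ | $t_{23}(g)$ |
| $j_3$ | $t_1+t_2+c_{12}$ | $t_{13}(g)+t_{23}(g)$ |
| $j_4$ | $t_1$ | $t_{12}(g)$ |

**Fact 4** (Enriquez [En]; see also [F2, §1]). *In the completed enveloping algebra of $\mathfrak t_N$,*
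$$j_1(\Phi_N)\,j_2(\Phi_N)=j_0(\Phi_N)\,j_3(\Phi_N)\,j_4(\Phi_N).$$

Let $\ell$ be a rational linear form on the weight-$w$ part of the enveloping algebra. On group-like series, the function
$$h\longmapsto\ell\big(j_1(h)j_2(h)-j_0(h)j_3(h)j_4(h)\big)$$
is given by an element $r_\ell\in H_N$. By Fact 4, $r_\ell\in R_{N,w}$. Evaluating at $1+\varepsilon\psi$, for $\psi\in L_N$ of weight $w$, gives
$$(\psi|r_\ell)=\ell(\Omega\psi),\qquad\text{where }\ \Omega=j_1+j_2-j_0-j_3-j_4.\tag{2}$$
Our task is thus to construct standard solutions with independent defects $\Omega\psi$.

## 3. Two families of standard solutions

### 3.1. Rescaling the Hurwitz shifts

For a group homomorphism $\rho:\mu_M\to\mu_{M'}$, define the substitution
$$\rho^*:L_{M'}\to L_M,\qquad e_0\mapsto e_0,\qquad e_h\mapsto\sum_{\rho(g)=h}e_g.$$
Substitutions of this kind occur in Racinet's treatment of functoriality. Restriction is the case of an inclusion.

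**Lemma 2.** *$\rho^*$ maps $\mathfrak d^\circ_{M'}$ into $\mathfrak d^\circ_M$.*

*Proof.* Define also $\rho^*y_{k,h}=\sum_{\rho(g)=h}y_{k,g}$. Since $\rho$ is a homomorphism, $\pi\rho^*=\rho^*\pi$. The non-primitive terms of $\Delta_*\rho^*y_{k,h}$ and of $(\rho^*\otimes\rho^*)\Delta_*y_{k,h}$ are both
$$\sum_{i+j=k}\ \sum_{\rho(a)\rho(b)=h}y_{i,a}\otimes y_{j,b}.$$
So $\rho^*$ preserves primitive elements. It also preserves depth. ∎

We use two special cases.

* For $\rho(g)=g^a$ on $\mu_M$, write $V_a=\rho^*$. These operators commute with each other and with restriction.
* For $\rho:\mu_M\to\{1\}$ and $\theta\in\mathfrak k$, write
$$\theta^\sharp=\rho^*\theta=\theta(e_0,C)\in\mathfrak d_M^\circ,\qquad C=\sum_{g\in\mu_M}e_g.$$

To see the link with [LZ], introduce the Hurwitz coordinates
$$Z_h(\mathbf k;\mathbf m)=\sum_{g_1,\dots,g_r}g_1^{-m_1}\cdots g_r^{-m_r}\,(\pi h|y_{k_1,g_1}\cdots y_{k_r,g_r}),\qquad\mathbf m\in(\mathbb Z/M)^r.$$
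For $h=\Phi_M$ and $k_1\ge2$, this is $M^r\sum\prod n_i^{-k_i}$, summed over $n_1>\dots>n_r>0$ with $n_i\equiv m_i$. It is a $\mu$-multiple Hurwitz zeta value with $\mu=M$. In these coordinates,
$$Z_{V_a\psi}(\mathbf k;\mathbf m)=\sum_{a\mathbf m'=\mathbf m}Z_\psi(\mathbf k;\mathbf m').$$
So $V_a$ multiplies the shifts by $a$, and $\theta^\sharp$ is supported on the zero shift.

If $\theta$ has weight $n$, then
$$U_d\theta^\sharp=d^n\,\theta^\sharp|_{M/d}.\tag{3}$$
The factor $d^n$ is what must be corrected.

Let $\partial_\theta$ be the derivation with $\partial_\theta e_0=\lambda_\theta(e_0,C)$ and $\partial_\theta e_g=0$. Since $\theta^\sharp$ is invariant, the derivation $v\mapsto[v,\theta^\sharp]-d_{\theta^\sharp}v$ equals $\partial_\theta$. Hence, for every $\sigma\in L_M$,
$$\{\sigma,\theta^\sharp\}=d_\sigma\theta^\sharp+\partial_\theta\sigma,\qquad\text{with }d_\sigma\theta^\sharp\text{ invariant}.\tag{4}$$

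Let $\mathcal T_M\subset L_M$ be the sum of two subspaces:

* the invariant elements;
* the span of iterated brackets of $e_0$, $C$ and the $e_g$ in which at most two entries are letters $e_g$.

We have $\rho^*C=C$ and $\tau_g\rho^*=\rho^*\tau_{\rho(g)}$. So these spaces are stable under the $V_a$ and under restriction.

If $\sigma$ has weight at most 3, then $\{\sigma,\theta^\sharp\}\in\mathcal T_M$. This follows from (4), because $\partial_\theta$ kills every monomial not containing $e_0$.

### 3.2. The first family

Let $f:\mu_M\to\mathbb C$ be odd, meaning that $f(g^{-1})=-f(g)$. Put
$$F=\sum_gf(g)e_g,\qquad K=\tfrac12\sum_{g,h}f(h/g)[e_g,e_h],\qquad s_f=\big[e_0+\tfrac12C,\,F\big]+\tfrac12K.$$

**Proposition 3.** *Suppose that $f$ is odd and that*
$$f(h)=d^{\,w-1}\sum_{g^d=h}f(g)\qquad(d\mid M,\ h\in\mu_{M/d}).\tag{5}$$
*Then, for $\theta\in\mathfrak k_{w-2}$, the element $\Psi_{f,\theta}=\{s_f,\theta^\sharp\}$ is a standard solution of weight $w$. It lies in $\mathcal T_M$, and $\Psi_{f,\theta}|_1=0$.*

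*Proof.* Direct expansion gives
$$\pi s_f=-\sum_af(a)\,y_{2,a}+\sum_{a,b}c(a,b)\,y_{1,a}y_{1,b},\qquad c(a,b)=\tfrac12\big(f(ab)-f(a)+f(b)\big).$$
The coefficient of $y_{1,a}\otimes y_{1,b}$ in its coproduct is $-f(ab)+c(a,b)+c(b,a)=0$. Since $f$ is odd, and in particular $f(1)=0$, we get $s_f\in\mathfrak d_M$. By Fact 1, $\Psi_{f,\theta}\in\mathfrak d_M^\circ$. It lies in $\mathcal T_M$ by §3.1. Its restriction to level one vanishes because $s_f|_1=0$.

Put $f_d(h)=\sum_{g^d=h}f(g)$. The map $U_d$ multiplies $e_0$ and $C$ by $d$. It sends $F$ to the corresponding element for $f_d$, and $K$ to $d$ times the corresponding element. Thus $U_ds_f=d\,s_{f_d}$. By (3) and (5),
$$U_d\Psi_{f,\theta}=d^{\,w-1}\Psi_{f_d,\theta}=\Psi_{f,\theta}|_{M/d}.\qquad∎$$

**Lemma 4.** *If $N\mid M$ and $w\ge2$, there are $\nu(N)$ odd solutions of (5) whose restrictions to $\mu_N$ are linearly independent.*

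*Proof.* For each odd Dirichlet character $\chi$ modulo $N$, put
$$f_\chi(g)=\sum_{a\in(\mathbb Z/M)^\times}\overline{\chi(a)}\,\mathrm{Li}_w(g^a).$$
The distribution formula for $\mathrm{Li}_w$ gives (5). For $b$ prime to $M$ we have $f_\chi(g^b)=\chi(b)f_\chi(g)$, so $f_\chi$ is odd. Moreover,
$$\frac1N\sum_{g\in\mu_N}g^{-1}f_\chi(g)=\frac{\varphi(M)}{\varphi(N)}\,L(w,\chi),$$
which is nonzero by the Euler product. The restrictions are therefore nonzero eigenvectors with distinct characters. ∎

### 3.3. The second family

Fix $\sigma\in\mathfrak d_M$ as in Fact 2. In a fixed weight, the powers of $V_p$ take finitely many values. So the eigenvalues of $V_p$ are zero or roots of unity. It follows that $1-p^{-w}V_p$ is invertible, with inverse a polynomial in $V_p$.

For $\theta\in\mathfrak k_{w-3}$, define
$$\Xi_\theta=\prod_{p\mid M,\ p\text{ prime}}\frac{1-p^{-3}V_p}{1-p^{-w}V_p}\ \{\sigma,\theta^\sharp\}.$$

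**Proposition 5.** *$\Xi_\theta$ is a standard solution of weight $w$ and lies in $\mathcal T_M$. If $\theta\ne0$, then $\Xi_\theta|_1\ne0$.*

*Proof.* Fact 1, Lemma 2 and §3.1 give $\Xi_\theta\in\mathfrak d_M^\circ\cap\mathcal T_M$.

Fix a prime $p\mid M$. For $\psi$ of weight $w$ and a prime $q\ne p$, we have
$$U_pV_p\psi=p^w\,\psi|_{M/p},\qquad U_pV_q=V_qU_p.$$
Both identities are checked on generators. For the first, $h$ has $p$ $p$-th roots in $\mu_M$ if $h\in\mu_{M/p}$, and none otherwise. For the second, $g\mapsto g^p$ is a bijection from $\{g\in\mu_M:g^q=h\}$ to $\{k\in\mu_{M/p}:k^q=h^p\}$.

Let $\Theta$ be obtained from $\{\sigma,\theta^\sharp\}$ by applying the factors for the primes other than $p$. By (3), Fact 2 and the second identity, $U_p\Theta=p^{w-3}\,\Theta|_{M/p}$. Now apply $U_p$ to
$$(1-p^{-w}V_p)\,\Xi_\theta=(1-p^{-3}V_p)\,\Theta.$$
By the first identity, this gives
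$$U_p\Xi_\theta-\Xi_\theta|_{M/p}=U_p\Theta-p^{w-3}\,\Theta|_{M/p}=0.$$
Composite divisors follow by induction, since $U_{dd'}=U_dU_{d'}$ and these maps commute with restriction.

At level one every $V_p$ is the identity. So $\Xi_\theta|_1$ is a nonzero multiple of $\{\sigma|_1,\theta\}$. The element $\sigma|_1$ is nonzero and lies in the weight-3 part of $\mathfrak d_1$. That part is $\mathbb C\sigma_3$, because Euler's relation $\zeta(2,1)=\zeta(3)$ cuts it out of the two-dimensional weight-3 part of $L_1$. In the free Lie algebra $\mathfrak F$, the centralizer of $\sigma_3$ is $\mathbb C\sigma_3$. Hence $\{\sigma_3,\theta\}\ne0$. ∎

## 4. The pentagon defect

Throughout this section, $N\ge2$.

### 4.1. A free subalgebra and a projector

Put $x_0=t_3$. For $i=1,2$, put $x_i(g)=t_{i3}(g)$ and $X_i=c_{i3}$. Let $\mathfrak f$ be the free Lie algebra on the symbols $x_0$, $x_1(g)$, $x_2(g)$. The following lemma is standard. We include its proof because we need the formulas.

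**Lemma 6.** *There is a homomorphism $\mathfrak t_N\to\mathfrak f\rtimes\operatorname{Der}\mathfrak f$ that sends $x_0$ and $x_i(g)$ to the corresponding generators. It sends the other generators to the following derivations, where $i=1,2$:*
$$t_i:\quad x_0\mapsto[x_0,X_i],\qquad x_i(g)\mapsto[x_i(g),x_0+X_i],\qquad x_{3-i}(g)\mapsto0;$$
$$t_{12}(h):\quad x_0\mapsto0,\qquad x_1(g)\mapsto[x_1(g),x_2(g/h)],\qquad x_2(g)\mapsto[x_2(g),x_1(hg)].$$
*In particular, $\mathfrak f$ embeds in $\mathfrak t_N$.*

*Proof.* The formulas restate the defining relations that involve the index 3. The remaining relations say that $t_1+t_2+c_{12}$ commutes with $t_1$, $t_2$ and $t_{12}(h)$. This sum acts by $v\mapsto[v,S]$, where $S=x_0+X_1+X_2$. Each displayed derivation kills $S$, and so commutes with it. ∎

The group $\mu_N^3$ acts on $\mathfrak t_N$. The element $(\gamma_1,\gamma_2,\gamma_3)$ fixes each $t_i$ and sends $t_{ij}(g)$ to $t_{ij}(\gamma_i^{-1}g\gamma_j)$. It therefore fixes each $c_{ij}$. Let $A_i$ denote averaging over the $i$-th factor, and put
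$$P=(1-A_1)(1-A_3).$$

The first factor fixes the image of $j_2$, and the third fixes the image of $j_4$. If $\psi$ is invariant, the first factor also fixes $j_1\psi$, and the third fixes $j_3\psi$. Consequently, if $\psi-\psi'$ is invariant, then
$$P\,\Omega\psi=P(j_1\psi'-j_3\psi')-Pj_0\psi.\tag{6}$$

### 4.2. Detecting the second family

**Proposition 7.** *If $\psi\in\mathcal T_N$ has weight $w\ge6$ and $\Omega\psi=0$, then $\psi|_1=0$.*

*Proof.* For each character $\xi$ of $\mu_N$, put
$$x_i^\xi=\frac1N\sum_g\xi(g)\,x_i(g),\qquad\text{so that}\qquad x_i(1)=\sum_\xi x_i^\xi.$$
Grade $\mathfrak f$ by the number of letters $x_i^\xi$ with $\xi\ne1$, and call this number the *colour degree*.

Let $\mathrm{Fil}_r\subset\mathfrak f\rtimes\operatorname{Der}\mathfrak f$ be spanned by the elements of colour degree at most $r$ and the derivations raising colour degree by at most $r$. Then $[\mathrm{Fil}_r,\mathrm{Fil}_s]\subset\mathrm{Fil}_{r+s}$. By Lemma 6, all $t_i$ and $c_{ij}$ map to $\mathrm{Fil}_0$, and all $t_{ij}(g)$ map to $\mathrm{Fil}_2$.

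Since $\psi\in\mathcal T_N$, equation (6) expresses $Pj_0\psi$ as a combination of brackets of the $t_i$, the $c_{ij}$, and at most two entries $t_{ij}(g)$. So $Pj_0\psi$ maps to $\mathrm{Fil}_4$.

On the other hand, $t_{12}(1)+x_1(1)+x_2(1)$ commutes with $x_1(1)$ and $x_2(1)$. Therefore
$$j_0\psi=\eta\big(x_1(1),x_2(1)\big),\qquad\text{where }\ \eta(a,b)=\psi|_1(-a-b,b).$$

Suppose $\psi|_1\ne0$, and choose a word with nonzero coefficient in $\eta$. It contains the letter $a$, because $\eta$ is a Lie polynomial of weight greater than one. Fix $\xi\ne1$, and label the letters of this word by characters as follows.

1. Label one occurrence of $a$ by $\xi$.
2. Among the remaining $w-1\ge5$ letters, choose two disjoint pairs of equal letters. Label each pair by $\xi$ and $\xi^{-1}$.
3. Give all other letters the trivial label.

Replacing $a$ and $b$ by the labelled letters $x_1$ and $x_2$ gives a word of colour degree 5 with nonzero coefficient in $j_0\psi$.

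All words in the $x_i^\xi$ are eigenvectors for $\mu_N^3$. On the chosen word, the first factor acts by $\xi$ and the third by $\xi^{-1}$. So $P$ does not change its coefficient. This contradicts the fact that $Pj_0\psi$ maps to $\mathrm{Fil}_4$. ∎

### 4.3. Detecting the first family

**Proposition 8.** *There is an injective linear map $E$ from $\mathfrak k$ to the free Lie algebra on $x_0,X_1,X_2$ such that, for every odd $f$ on $\mu_N$,*
$$P\,\Omega\{s_f,\theta^\sharp\}=\Big[E(\theta),\ \sum_gf(g)\,x_1(g)\Big].$$

*Proof.* Write $\lambda=\lambda_\theta$ and $F_{ij}=\sum_gf(g)t_{ij}(g)$. For $\{i,j,k\}=\{1,2,3\}$, put
$$T_i=c_{ij}+c_{ik},\qquad\lambda_i=\lambda(t_i,T_i),\qquad E(\theta)=\lambda_1+\lambda_2+\lambda_3.$$
We use repeatedly that a Lie polynomial without linear terms is unchanged when one argument is shifted by an element commuting with both arguments.

*Step 1: the formula.* The element $t_1+t_2+c_{12}+t_3+T_3$ is central, and $c_{12}$ commutes with $t_1+t_2$ and with $T_3$. So (1) gives
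$$\lambda(t_1+t_2,T_3)=\lambda(t_1+t_2+c_{12},T_3)=-\lambda_3.$$

By (4), we may take $\psi'=[\lambda(e_0,C),F]$ in (6). The term $j_0\psi$ vanishes because $s_f|_1=0$. Since $f$ has mean zero, $PF_{13}=F_{13}$ and $PF_{12}=PF_{23}=0$. Thus
$$P\,\Omega\{s_f,\theta^\sharp\}=P\big([\lambda_1,F_{12}+F_{13}]+[\lambda_3,F_{13}+F_{23}]\big)=[\lambda_1+\lambda_3,F_{13}].$$
Both $t_2$ and $T_2$ commute with $F_{13}$. Hence the right side equals $[E(\theta),F_{13}]$.

*Step 2: simplifying $E(\theta)$.* The elements $t_i,c_{ij}$ satisfy the relations of $\mathfrak t_1$. The level-one pentagon equation for $\theta$ therefore gives
$$\theta(t_i,T_i)+\theta(t_j+c_{ij},c_{jk})=\theta(c_{ij},c_{jk})+\theta(t_i+t_j,T_k)+\theta(t_i,c_{ij}).\tag{7}$$
Apply $[t_i,\,\cdot\,]$, which kills the second term on the left. Adding the cases $(i,j,k)=(1,2,3)$ and $(2,1,3)$ gives
$$\lambda_1+\lambda_2=[t_1,\theta(c_{12},c_{23})]+[t_2,\theta(c_{12},c_{13})]+\lambda(t_1+t_2,T_3)+\lambda(t_1,c_{12})+\lambda(t_2,c_{12}).$$
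The last two terms cancel by (1), and the term before them is $-\lambda_3$. Also $c_{12}+X_1+X_2$ commutes with $X_1$ and $X_2$. Therefore
$$E(\theta)=[t_1,\beta_1]+[t_2,\beta_2],$$
where
$$\beta_1=\theta(-X_1-X_2,\,X_2),\qquad\beta_2=\theta(-X_1-X_2,\,X_1).$$

*Step 3: injectivity.* For $i=1,2$, we have $[t_i,X_i]=[X_i,x_0]$ and $[t_i,X_{3-i}]=0$. So $E(\theta)$ is a Lie polynomial in $x_0,X_1,X_2$, which are free by Lemma 6.

The words of $E(\theta)$ beginning with $x_0X_1$ sum to $-x_0\beta_1'$, where $\beta_1'$ is the sum of the terms of $\beta_1$ beginning with $X_1$.

If $\theta\ne0$ is homogeneous, then $\beta_1$ is a nonzero Lie polynomial of degree at least 2. For the order $X_1<X_2$, its lexicographically smallest word is a Lyndon word, and so begins with $X_1$. Hence $\beta_1'\ne0$ and $E(\theta)\ne0$. Since $E$ raises weight by exactly one, it is injective. ∎

## 5. Proof of the theorem

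Take the functions $f_\chi$ of Lemma 4. Consider the complex vector space
$$\mathcal V=\mathfrak k_{w-2}^{\oplus\nu(N)}\oplus\mathfrak k_{w-3}.$$
To $v=((\theta_\chi)_\chi,\theta)\in\mathcal V$ attach
$$\Psi_v=\sum_\chi\Psi_{f_\chi,\theta_\chi}+\Xi_\theta.$$
By Propositions 3 and 5, this is a standard solution of level $M$ and weight $w$, and $\Psi_v|_N\in\mathcal T_N$.

We claim that $v\mapsto\Omega(\Psi_v|_N)$ is injective. Suppose that $\Omega(\Psi_v|_N)=0$. Proposition 7 gives $\Psi_v|_1=0$. The first family vanishes at level one, so Proposition 5 gives $\theta=0$. Proposition 8 then gives
$$\sum_\chi[E(\theta_\chi),Y_\chi]=0,\qquad Y_\chi=\sum_{g\in\mu_N}f_\chi(g)\,x_1(g).$$

The restrictions of the $f_\chi$ to $\mu_N$ are linearly independent and have mean zero. So $x_0$, $X_1$, $X_2$ and the $Y_\chi$ form part of a free generating set of $\mathfrak f$. Extracting the words that end in $Y_\chi$ gives $E(\theta_\chi)=0$, and hence $\theta_\chi=0$. This proves the claim.

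By (2), the pairing $(v,r)\mapsto(\Psi_v|r)$ between $\mathcal V$ and $R_{N,w}\otimes\mathbb C$ has rank $\dim\mathcal V$. By Lemma 1, it vanishes for $r\in R_{N,w}\cap I_{M,w}$. Therefore
$$\delta(N,M,w)\ \ge\ \dim\mathcal V=\nu(N)\,\kappa_{w-2}+\kappa_{w-3}.\qquad∎$$

Part 1 of the corollary follows because $\kappa_n>0$ for $n=8$ and for $n\ge10$. For part 2, any finite list of homogeneous relations lies in $I_{N,w}$ once $w$ is large, while $\delta(N,N,w)>0$ for all $w\ge13$. ∎

**Example.** Take $N=3$, let $\omega$ be a primitive cube root of unity, and put
$$C=e_1+e_\omega+e_{\omega^2},\qquad\theta=\{\sigma_3,\sigma_5\},$$
$$s=\big[e_0+\tfrac12C,\ e_\omega-e_{\omega^2}\big]+\tfrac12\big([e_1,e_\omega]+[e_\omega,e_{\omega^2}]+[e_{\omega^2},e_1]\big).$$
Then $\{s,\theta(e_0,C)\}$ is a standard solution of weight 10 that violates the mixed pentagon equation.

**Remarks.**

1. For $N=2$, the construction accounts for both thresholds observed in [BBV]. By (3), the double shuffle solution $\{\sigma_3,\sigma_5\}^\sharp$ violates distribution in weight 8. The standard solution $\Xi_{\{\sigma_3,\sigma_5\}}$ violates the mixed pentagon in weight 11.
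2. Furusho [F2] proved that the mixed pentagon equation implies the double shuffle relations. The solutions above show that the converse fails for every $N\ge2$, even after the distribution relations are added.
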